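\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\let\pa=\partial
\let\na=\nabla
\newcommand{\R}{\mathbb R}
\newcommand{\dirac}{\boldsymbol\delta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Delayed nonlinear instability of shear flows]{Delayed nonlinear instability of viscous shear flows without boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhao found shear flows that start out spectrally stable and are made spectrally unstable by viscous diffusion. We prove that these flows are nonlinearly unstable for the unforced Navier--Stokes equation: initial perturbations of size $e^{-\sigma/\nu}$ grow to order one. We determine the critical exponent $\sigma$ and, to leading order, the earliest time at which this happens. We also show that other flows of the same family are spectrally unstable for a time of order $\nu^{-1}$ and are nevertheless nonlinearly stable under perturbations of size $\nu^{1/2}$. The two cases are separated by the sign of the time integral of the leading resonance of the Rayleigh operator.
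\end{abstract}

\maketitle

\section{Introduction}
We work with the unforced Navier--Stokes system on $\mathbb T\times\R$, where $\mathbb T=\R/2\pi\mathbb Z$:
\begin{equation}\label{eq-NS}
\pa_tV+V\cdot\na V+\na P=\nu\Delta V,\qquad \na\cdot V=0.
\end{equation}
It has the shear solutions $V=(b(t,y),0)$, which vary on the slow time scale $\tau=\nu t$:
\begin{equation}\label{eq-heat}
b(t,y)=U(\nu t,y),\qquad U(\tau)=e^{\tau\pa_y^2}U_{in}.
\end{equation}
The perturbation $u=(u^1,u^2)=V-(b,0)$ and its vorticity $\omega=\pa_xu^2-\pa_yu^1$ satisfy
\begin{gather}
\pa_tu+b\pa_xu+(b'u^2,0)+\na p-\nu\Delta u=-u\cdot\na u,\qquad\na\cdot u=0,\label{eq-u}\\
\pa_t\omega+b\pa_x\omega-b''u^2-\nu\Delta\omega=-u\cdot\na\omega.\label{eq-om}
\end{gather}
We write $f_0$ for the average of $f$ in $x$, and $f_{\neq}=f-f_0$. On the Fourier mode $e^{ikx}$, $k\neq0$, the inviscid linear part of \eqref{eq-om} is governed by the Rayleigh operator on $L^2(\R)$,
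\[
\mathcal R_k(\tau)=U(\tau)-U''(\tau)\Delta_k^{-1},\qquad \Delta_k=\pa_y^2-k^2 .
\]
The profile $U(\tau)$ is \emph{spectrally stable} if no $\mathcal R_k(\tau)$ has an eigenvalue, embedded or not. It is \emph{spectrally unstable} if some $\mathcal R_k(\tau)$ has a nonreal eigenvalue.

Near a spectrally stable monotone profile, the inviscid perturbation velocity is damped by mixing. This is due to Wei--Zhang--Zhao \cite{WZZ} for the linear problem. The nonlinear problem was solved by Bedrossian--Masmoudi \cite{BM} for the Couette flow, and by Ionescu--Jia \cite{IJ} and Masmoudi--Zhao \cite{MZ} for more general profiles.

For $\nu>0$ and a profile held fixed by a force, Chen--Wei--Zhang \cite{CWZ} and Jia \cite{Jia} proved linear enhanced dissipation. Without a force, Li--Zhao \cite{LZ1} proved nonlinear stability for perturbations of size $\nu^{1/2}$ in the norm
\[
\|u\|_X=\|u\|_{L^2}+\|\log(e+|D_x|)\omega\|_{L^2},
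\]
under the hypothesis
\begin{itemize}
\item[$(*)$] $U(\tau)$ is spectrally stable for every $\tau\ge0$.
\end{itemize}
We use stability with enhanced dissipation in the following form.
\begin{itemize}
\item[(ED)] There are $\varepsilon_0,\nu_0,c_1,C>0$ such that, if $\nu\le\nu_0$ and $\|u_{in}\|_X\le\varepsilon_0\nu^{1/2}$, then for all $t\ge0$
\begin{equation}\label{eq-ED}
\|u_0(t)\|_{H^1}+e^{c_1\nu^{1/3}t}\|\omega_{\neq}(t)\|_{L^2}\le C\|u_{in}\|_X .
\end{equation}
\end{itemize}
Beekie--He \cite{BH} treated smoother perturbations of size $\nu^{1/3}$, for times up to a small multiple of $\nu^{-1}$.

On the side of instability, Grenier \cite{Gr} showed that a spectrally unstable \emph{initial} profile is nonlinearly unstable. Viscosity can also create growing modes, near walls \cite{GGN} or at long wavelengths \cite{CDMV}. In \cite{LZ2}, Li and Zhao discovered another effect: the heat flow \eqref{eq-heat} can carry a spectrally stable profile to a spectrally unstable one, so $(*)$ does not follow from the case $\tau=0$. Linear growth near the neutral profiles met on the way was later studied by Li--Ren--Wang--Zhang \cite{LRWZ}.

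The theorem of \cite{LZ2} is about operators at frozen times. It does not determine what happens to a perturbation introduced at $t=0$, which must first survive a stable period of length of order $\nu^{-1}$. Growth is obtained in \cite[Remark 1.6]{LZ2} by applying a force after that period. The unforced statement
\begin{equation}\label{eq-problem}
\sup_{t\ge0}\|\omega_{\neq}(t)\|_{L^2}\gg\|\omega_{\neq}(0)\|_{L^2}
\end{equation}
is left open in \cite[Remark 1.5]{LZ2}, and we know of no later proof. It is also suggested in \cite{LZ2} that $(*)$ is necessary for asymptotic stability. We prove \eqref{eq-problem} in a sharp form, and we show that $(*)$ is not necessary.

\subsection{Main results}
The flows of \cite{LZ2} depend on positive parameters $M,\gamma_0,\gamma_1,\gamma_2$:
\begin{equation}\label{eq-family}
U_M(\tau,y)=y+M\gamma_0^2\int_0^y\Big(\frac{e^{-z^2/\ell_0^2}}{\ell_0}-\gamma_2\gamma_1^3\frac{e^{-z^2/\ell_1^2}}{\ell_1}\Big)dz,
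\end{equation}
where $\ell_0^2=\gamma_0^2+4\tau$ and $\ell_1^2=\gamma_0^2\gamma_1^2+4\tau$. As in that paper, the number
\[
\gamma=\max(\gamma_0,\gamma_2,\gamma_1/\gamma_2)
\]
is small. Our first theorem classifies these flows up to the amplitude $M_0$ at which the initial profile becomes neutral.

\begin{theorem}\label{thm-family}
If $\gamma$ is small enough, there are $0<M_s<M_c<M_0$, independent of $\nu$, with the following properties.
\begin{enumerate}
\item[(a)] For $M<M_s$, condition $(*)$ holds. For $M_s<M<M_0$ there are $0<\tau_-<\tau_+$ such that $U_M(\tau)$ is spectrally unstable on $(\tau_-,\tau_+)$ and spectrally stable outside $[\tau_-,\tau_+]$.
\item[(b)] For $0<M<M_0$, property {\rm(ED)} holds if and only if $M<M_c$.
\item[(c)] Let $M_c<M<M_0$. There are $\Lambda_*,\varepsilon_0,C>0$, times $\tau_\sigma\in(\tau_-,\tau_+)$ for $0\le\sigma<\Lambda_*$, and a divergence-free field $v_{in}\in\bigcap_mH^m$, all independent of $\nu$, such that:
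\begin{itemize}
\item If $\tau>\tau_\sigma$, there is $\kappa>0$ such that, for every small $\nu$, some datum $u_{in}=\varepsilon_\nu v_{in}$ with $0<\varepsilon_\nu\le e^{-(\sigma+\kappa)/\nu}$ gives
\[
\sup_{t\le\tau/\nu}\|u_{\neq}(t)\|_{L^2}\ge\kappa .
\]
\item If $\tau<\tau_\sigma$ and $\nu$ is small, every datum with $\|u_{in}\|_X\le\varepsilon_0\nu^{1/2}e^{-\sigma/\nu}$ gives $\|u(t)\|_{H^1}\le C\nu^{1/2}$ for $t\le\tau/\nu$. If $\sigma>\Lambda_*$, the same holds for all $t\ge0$.
\end{itemize}
\item[(d)] The flow constructed for \cite[Theorem 1.1]{LZ2} has $M_c<M<M_0$.
\end{enumerate}
\end{theorem}

\begin{remark}[Size of the threshold]\label{rmk-size}
Write $M=M_0(1-d\gamma_1\gamma_2)$. As $\gamma\to0$, we have $M_0\to\pi^{-1/2}$, both $M_s$ and $M_c$ correspond to $d=1+o(1)$, and
\[
\Lambda_*=\frac{(1-d)^2+o(1)}{8\sqrt\pi}\,\gamma_0^3\gamma_1^2\gamma_2^2 .
\]
The flow in {\rm(d)} has $d\le\frac45+o(1)$. Thus, as $M$ crosses $M_c$, the stability threshold drops from at least $\varepsilon_0\nu^{1/2}$ to $e^{-(\Lambda_*+o_\nu(1))/\nu}$, where $o_\nu(1)\to0$ as $\nu\to0$.
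\end{remark}

Theorem \ref{thm-family} follows from a criterion for general analytic monotone flows. We assume:
\begin{itemize}
\item[(A)] $U_{in}$ is real on $\R$ and holomorphic in a strip $|\im z|<2a$. In this strip $U_{in}'$ is bounded, $\re U_{in}'\ge c_0>0$, and $U_{in}''\to0$ as $|\re z|\to\infty$.
\end{itemize}
Put $\beta=c_0a$ and $\tilde f(y)=f(y-ia)$. A \emph{resonance} of wave number $k\ge1$ at time $\tau$ is an eigenvalue $c$, with $\im c>-\beta$, of
\[
\widetilde{\mathcal R}_k(\tau)=\tilde U(\tau)-\tilde U''(\tau)\Delta_k^{-1}\quad\text{on }L^2(\R).
\]
Define
\begin{equation}\label{eq-lambda}
\begin{gathered}
\lambda(\tau)=\max\big(\{-\beta\}\cup\{k\im c:\ c\text{ is a resonance of wave number }k\ge1\}\big),\\
\Lambda(\tau)=\int_0^\tau\lambda(s)\,ds .
\end{gathered}
\end{equation}
By Lemma \ref{lem-res}, $\lambda$ is continuous and tends to $-\beta$ as $\tau\to\infty$. It is negative exactly when $U(\tau)$ is spectrally stable, and positive exactly when $U(\tau)$ is spectrally unstable. So $(*)$ says that $\lambda<0$. The next theorem needs only $\Lambda<0$.

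\begin{theorem}\label{thm-stab}
Assume {\rm(A)} and let $U_{in}$ be spectrally stable. There are $\varepsilon_0,c_1,C>0$ with the following property. Let $\sigma\ge0$ and $\bar\tau\in(0,\infty]$ be such that $\Lambda(\tau)<\sigma$ for all finite $\tau\in(0,\bar\tau]$. If $\nu\le\nu_0(\sigma,\bar\tau)$ and $\|u_{in}\|_X\le\varepsilon_0\nu^{1/2}e^{-\sigma/\nu}$, then for $t\le\bar\tau/\nu$
\[
\|u_0(t)\|_{H^1}+e^{c_1\nu^{1/3}t}\|\omega_{\neq}(t)\|_{L^2}\le Ce^{\sigma/\nu}\|u_{in}\|_X .
\]
In particular, {\rm(ED)} holds if $\Lambda(\tau)<0$ for all $\tau>0$.
\end{theorem}

For the converse we need the leading resonances to keep the lead on a bounded interval $[0,\bar\tau]$:
\begin{itemize}
\item[(G)] There are $k,n\ge1$ such that, for each $\tau\in[0,\bar\tau]$, exactly $n$ resonances of wave number $k$ satisfy $k\im c=\lambda(\tau)$, and these are algebraically simple.
\end{itemize}

\begin{theorem}\label{thm-inst}
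Assume {\rm(A)} and {\rm(G)}. There is a divergence-free $v_{in}\in\bigcap_mH^m$, independent of $\nu$, such that the following holds for each $\tau\in(0,\bar\tau]$. If $\Lambda(\tau)\ge0$, then {\rm(ED)} fails. If $0<\sigma<\Lambda(\tau)$, there is $\kappa>0$ such that, for every small $\nu$, some datum $u_{in}=\varepsilon_\nu v_{in}$ with $0<\varepsilon_\nu\le e^{-\sigma/\nu}$ gives
\[
\sup_{t\le\tau/\nu}\|u_{\neq}(t)\|_{L^2}\ge\kappa .
\]
\end{theorem}

\begin{remark}[Delayed loss of stability]
In Theorem \ref{thm-family}, $\Lambda_*=\max\Lambda$ and $\Lambda(\tau_\sigma)=\sigma$. Even for $\sigma=0$ we have $\tau_\sigma>\tau_-$, so all perturbations of size $\varepsilon_0\nu^{1/2}$ stay small for a time of order $\nu^{-1}$ after the growing mode has appeared. This is the entry--exit law of slow--fast systems, which goes back to Shishkova \cite{Sh} and Neishtadt \cite{Ne}. See \cite{ADVW} for PDEs that have a center manifold. Here the inviscid operator has continuous spectrum on the whole real line, and the decay rate that enters the law is not visible in its $L^2$ spectrum.
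\end{remark}

\begin{remark}[Cases left open]
We verify {\rm(G)} for \eqref{eq-family}, so Theorem \ref{thm-family} has no spectral hypothesis. For general flows that violate {\rm(G)}, we do not claim that Theorem \ref{thm-stab} is sharp. At $M=M_c$ we prove only that {\rm(ED)} fails. The endpoint $\sigma=\Lambda_*$, nonanalytic initial profiles and the case $x\in\R$ are not treated.
\end{remark}

\subsection{Main ideas}
Moving $y$ to the line $\im y=-a$ pushes the continuous spectrum into $\im c\le-\beta$ and uncovers the resonances, or Landau poles. This idea is classical \cite{BDL}. J\'ez\'equel--Wang \cite{JW} used such deformations to prove, for a fixed profile, that resonances are limits of Orr--Sommerfeld eigenvalues; see also \cite{PSK}. In Section \ref{sec-lin} we follow the resonances while the profile diffuses. On the shifted line the linear solution has size $e^{\Lambda(\nu t)/\nu}$. Returning to the real line costs only $e^{C\nu^{-1/2}}$, because viscosity alone damps the frequencies above a large multiple of $\nu^{-1/2}$.

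This loss is still too large for data of polynomial size. In Section \ref{sec-stab} we therefore use the initial stable period to reduce the nonzero modes by a factor $e^{-c\nu^{-2/3}}$, which outweighs the loss. By then the zero mode is analytic and can be absorbed into the background flow.

For instability we use Grenier's high order expansion \cite{Gr}. The usual argument needs a sharp linear bound, uniform in $\nu$, to show that the first term dominates. In Section \ref{sec-inst} we normalize by whichever term is largest, and then vary the amplitude to rule out cancellation. As a result, exponential linear growth implies nonlinear instability for any shear flow with bounded derivatives.

Section \ref{sec-family} locates the resonances of \eqref{eq-family} by comparing the Rayleigh equation with a Schr\"odinger equation with a delta potential.

\medskip
\noindent{\bf Notations}: Constants $C$, and those implicit in $\lesssim$, never depend on $\nu$, $k$ or $t$. An unmarked norm is an $L^2$ norm or the corresponding operator norm. Primes are derivatives in $y$, and $f_k$ is the $k$th Fourier coefficient in $x$. We set $D=-i\pa_y$, $\Pi_R=\mathbf 1_{|D|\le R}$ and $\na_k=(ik,\pa_y)$. Negative wave numbers are handled by complex conjugation. The growth of $b$ does not affect the usual global theory for \eqref{eq-u} in $H^m$, $m\ge1$, since $b\pa_x$ is skew-symmetric and its commutators with derivatives have bounded coefficients. Estimates are derived for smooth data and extend by approximation.

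\section{Growth rate of the linearized system}\label{sec-lin}
This section contains matching upper and lower bounds for the linear problem. We assume (A) throughout. The heat flow averages along horizontal lines, so it preserves (A), and the derivatives of $U$ of each positive order are bounded on $|\im z|\le a$, uniformly in $\tau$. Moreover
\begin{equation}\label{eq-basic}
\im\tilde U(\tau,y)=-\int_0^a\re U'(\tau,y-is)\,ds\le-\beta,\qquad \|\tilde U''(\tau)\|_{L^\infty}\lesssim(1+\tau)^{-1/2}.
\end{equation}
For $k\ge1$, let $S_k(t,s)$ and $\tilde S_k(t,s)$ be the propagators on $L^2(\R)$ of
\[
L_k(t)=-ik\mathcal R_k(\nu t)+\nu\Delta_k\qquad\text{and}\qquad -ik\widetilde{\mathcal R}_k(\nu t)+\nu\Delta_k,
\]
and put $\mathcal E_\delta(t,s)=\exp\int_s^t(\lambda(\nu r)+\delta)\,dr$.

\begin{proposition}\label{prop-upper}
For each $\delta>0$ there are $C,\nu_0,\delta_1>0$ such that, for $\nu\le\nu_0$, $k\ge1$ and $0\le s\le t$,
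\begin{equation}\label{eq-upper}
\|\tilde S_k(t,s)\|\le C\mathcal E_\delta(t,s),\qquad \|S_k(t,s)\|\le e^{C\nu^{-1/2}}\mathcal E_\delta(t,s).
\end{equation}
The same bounds hold if $b$ is replaced on $[s,t]$ by $b+h$, where $h$ is continuous in time, real on $\R$, and holomorphic with $|h|\le\delta_1$ in $|\im z|<2a$.
\end{proposition}

\begin{proposition}\label{prop-lower}
Assume {\rm(G)}. There is $f$ with $\hat f\in C_c^\infty$, independent of $\nu$, such that for each $\tau\in(0,\bar\tau]$ and all small $\nu$,
\[
\|S_k(\tau/\nu,0)f\|_{H^{-1}}\ge C^{-1}e^{\Lambda(\tau)/\nu}.
\]
\end{proposition}

\subsection{The shifted equation}
The two propagators are related by
\begin{equation}\label{eq-inter}
e^{aD}S_k(t,s)f=\tilde S_k(t,s)e^{aD}f\qquad\text{if }f,\ e^{aD}f\in L^2 .
\end{equation}
Indeed, such $f$ form the Hardy space of the strip $-a<\im z<0$, and $e^{aD}f=\tilde f$. The analogue of \eqref{eq-inter} holds for bounded Fourier multipliers and for multiplication by bounded holomorphic functions, including $e^{-iktU_{in}}$ with $t\ge0$. Trotter's formula and the closedness of $e^{aD}$ extend it to the semigroup of $-ikU_{in}+\nu\Delta_k$. The rest of $L_k(t)$ is a bounded perturbation, and the Dyson series gives \eqref{eq-inter}. In particular,
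\begin{equation}\label{eq-cut}
\|\Pi_RS_k(t,s)\Pi_R\|\le e^{2aR}\|\tilde S_k(t,s)\| .
\end{equation}

The next lemma turns information on frozen inviscid operators into a bound for the viscous evolution.

\begin{lemma}\label{lem-slow}
Fix $k\ge1$ and $\bar\tau<\infty$, and let $T(\tau)=-ik\tilde U(\tau)$. Let $K(\tau)$ be a norm continuous family of compact operators and $\mu(\tau)>-k\beta$ a continuous function on $[0,\bar\tau]$. Suppose that $T(\tau)+K(\tau)$ has no eigenvalue with real part at least $\mu(\tau)$. Then, for small $\nu$, the propagator $\mathcal S$ of $T(\nu t)+K(\nu t)+\nu\Delta_k$ satisfies
\[
\|\mathcal S(t,s)\|\le C\exp\int_s^t\mu(\nu r)\,dr,\qquad 0\le s\le t\le\bar\tau/\nu .
\]
\end{lemma}

\begin{proof}
Freeze $\tau$ and set $T_\nu=T+\nu\Delta_k$. By \eqref{eq-basic}, $\|e^{tT_\nu}\|\le e^{-k\beta t}$ for $\nu\ge0$. A compact perturbation of a generator does not change the essential growth bound. The spectrum to the right of any larger number consists of finitely many eigenvalues, and the growth bound is the maximum of the essential growth bound and the spectral bound \cite[IV.2.11--IV.2.12]{EN}. Hence $e^{t(T+K)}$ has growth bound less than $\mu$, and we can fix $L>0$ with
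\[
\|e^{L(T+K)}\|+2e^{-k\beta L}<e^{\mu L}.
\]
As $\nu\to0$, the semigroups $e^{tT_\nu}$ and their adjoints converge strongly, because the generators converge on the core $C_c^\infty$. Since $K$ is compact, every term of the Dyson series that contains $K$ converges in norm. Thus
\[
e^{L(T_\nu+K)}-e^{LT_\nu}\longrightarrow e^{L(T+K)}-e^{LT}\quad\text{in norm},
\]
and $\limsup_{\nu\to0}\|e^{L(T_\nu+K)}\|<e^{\mu L}$.

We also have $\|T(\tau')-T(\tau)\|\le Ck|\tau'-\tau|$. By Duhamel's formula, $\tau$ has a neighborhood $I$ such that
\[
\|\mathcal S(s+L,s)\|\le\exp\int_s^{s+L}\mu(\nu r)\,dr
\]
when $\nu$ is small, $\nu s\in I$ and $\nu(s+L)\le\bar\tau$. Cover $[0,\bar\tau]$ by finitely many such neighborhoods. Every interval $[s,t]$ is then a succession of steps of this kind and one last step of bounded length.
\end{proof}

\subsection{Proof of Proposition \ref{prop-upper}}
We include $h$ from the start. By \eqref{eq-basic} and the Cauchy estimate for $h''$, solutions of the shifted equation satisfy
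\[
\frac d{dt}\|w\|\le\Big(-k(\beta-\delta_1)+\frac{\|\tilde U''(\nu t)\|_{L^\infty}+C\delta_1}k\Big)\|w\| .
\]
For small $\delta_1$, the bracket is at most $-\beta+\delta\le\lambda+\delta$ if $k$ or $\nu t$ is large. This leaves finitely many $k$ and a bounded interval of $\tau$. There we apply Lemma \ref{lem-slow} with $K=ik\tilde U''\Delta_k^{-1}$ and $\mu=\lambda+\delta/2$. The terms containing $h$ have norm at most $C\delta_1$ and are absorbed by Gronwall's inequality. This proves the first bound.

For the second, let $\Gamma$ be a constant with $\Gamma\ge\|(b+h)''\|_{L^\infty}+\beta+1$, and let $R=(\Gamma/\nu)^{1/2}$. We have $\nu\|f'\|^2+\Gamma\|\Pi_Rf\|^2\ge\Gamma\|f\|^2$. So the propagator $S^\flat$ of $L_k-\Gamma\Pi_R$ obeys
\[
\|S^\flat(t,s)\|\le e^{-(\beta+1)(t-s)}\le e^{-(t-s)}\mathcal E_\delta(t,s).
\]
Two applications of Duhamel's formula give
\begin{align*}
S_k(t,s)={}&S^\flat(t,s)+\Gamma\int_s^tS^\flat(t,r)\Pi_RS^\flat(r,s)\,dr\\
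&+\Gamma^2\int_s^t\!\!\int_s^rS^\flat(t,r)\,\Pi_RS_k(r,r')\Pi_R\,S^\flat(r',s)\,dr'dr .
\end{align*}
By \eqref{eq-cut} and the first bound, $\|S_k(t,s)\|\le Ce^{2aR}\mathcal E_\delta(t,s)$. \qed

\subsection{Proof of Proposition \ref{prop-lower}}
Let $A(\tau)=-ik\widetilde{\mathcal R}_k(\tau)$. The difference $A(\tau)-A(0)$ is bounded and is $C^1$ in norm. By (G) and Lemma \ref{lem-res}, the leading eigenvalues of $A$ form $C^1$ branches $z_1,\dots,z_n$ with $\re z_j=\lambda$. There is also $g\in(0,1)$ such that $\lambda-g>-k\beta$ and all other eigenvalues have real part less than $\lambda-g$ on $[0,\bar\tau]$.

Choose biorthogonal eigenvectors $e_j$ of $A$ and $e_j^*$ of $A^*$, of class $C^1$ in $\tau$ with values in $L^2$. With $z_j=-ikc_j$, they satisfy
\[
e_j=(\tilde U-c_j)^{-1}\tilde U''\Delta_k^{-1}e_j,\qquad \overline{e_j^*}=(\tilde U-c_j)^{-1}\Delta_k^{-1}(\tilde U''\overline{e_j^*}),
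\]
so they are bounded in $H^2$. Let $\mathcal P=\sum_j\langle\cdot,e_j^*\rangle e_j$. Choose $\hat f\in C_c^\infty$ with $\mathcal P(0)\tilde f\neq0$, and decompose
\[
w(t)=e^{-\Lambda(\nu t)/\nu}\tilde S_k(t,0)\tilde f=\sum_j\alpha_j(t)e_j(\nu t)+r(t),\qquad \mathcal P(\nu t)r(t)=0 .
\]
Then
\begin{gather*}
\dot\alpha_j=(z_j-\lambda)\alpha_j+\nu\langle w,\Delta_ke_j^*+\pa_\tau e_j^*\rangle,\\
\pa_tr=(A-\mathcal P-\lambda+\nu\Delta_k)r+F,\qquad\|F\|\le C\nu\|w\| .
\end{gather*}
Here $F$ collects the terms $\nu\alpha_j(\Delta_ke_j-\pa_\tau e_j)$ and $-(\dot\alpha_j-(z_j-\lambda)\alpha_j)e_j$. The numbers $z_j-\lambda$ are imaginary, and Lemma \ref{lem-slow} applies to $A-\mathcal P$ with $\mu=\lambda-g$. Therefore
\[
\Big|\frac d{dt}|\alpha|\Big|\le C\nu\|w\|,\qquad \|r(t)\|\le Ce^{-gt}+C\nu\int_0^te^{-g(t-s)}\|w(s)\|\,ds .
\]
Since $\|w\|\lesssim|\alpha|+\|r\|$, Gronwall's inequality gives $\|w\|\le C$ for $\nu t\le\bar\tau$. It follows that $\|r(t)\|\le C(e^{-gt}+\nu)$, and then that $|\alpha(t)|\ge e^{-C\bar\tau}|\alpha(0)|-C\nu$.

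As the $e_j$ are bounded in $H^2$, there is a fixed $R$ such that $\|\Pi_Rw(\tau/\nu)\|\ge1/C$ for small $\nu$. Finally, \eqref{eq-inter} gives $\|\Pi_RS_kf\|\ge e^{-aR}\|\Pi_R\tilde S_k\tilde f\|$. \qed

\section{Nonlinear stability up to the exit time}\label{sec-stab}
We now prove Theorem \ref{thm-stab}. Fix $\tau_1>0$ such that $\lambda<0$ on $[0,\tau_1]$. The first step covers this initial period.

\begin{proposition}\label{prop-initial}
There are $\varepsilon_0,c_1,C>0$ such that \eqref{eq-ED} holds for $t\le\tau_1/\nu$, provided that $\nu$ is small and $\|u_{in}\|_X\le\varepsilon_0\nu^{1/2}$.
\end{proposition}

This is a finite time version of the theorem of \cite{LZ1}. That theorem assumes $(*)$ for all times, so we give a proof. In place of the wave operator of \cite{LZ1} we use Proposition \ref{prop-upper} and a multiplier of the kind used near the Couette flow in \cite{BVW,DWZ}.

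\subsection{Linear estimate in the stable period}
For $k\ge1$ and $0<\hbar\le1$, set $J_\hbar=(1+\hbar^2D^2)^{-1/2}$ and
\begin{gather*}
m_k=4+\arctan(D/k)+\arctan\big((\nu/k)^{1/3}D\big),\\
\mathcal D_k(f)=\|J_{1/k}f\|^2+(\nu k^2)^{1/3}\|f\|^2+\nu\|\na_kf\|^2 .
\end{gather*}
Note that $\frac12\le m_k\le8$.

\begin{lemma}\label{lem-mult}
There are $c_1,k_1,R,\Gamma>0$ such that, for small $\nu$ and with $\Gamma_k=\Gamma\mathbf 1_{k<k_1}$,
\[
2\re\langle m_k(L_k+c_1\nu^{1/3})f,f\rangle\le-c_1\mathcal D_k(f)+\Gamma_k\|\Pi_Rf\|^2 .
\]
\end{lemma}

\begin{proof}
The operator $i[\arctan(\hbar D),b]$ has the kernel
\[
\frac12e^{-|y-y'|/\hbar}\int_0^1b'(y'+s(y-y'))\,ds .
\]
The first factor is the kernel of $\hbar J_\hbar^2$. The second has bounded derivatives of all orders and equals $b'$ on the diagonal. The semiclassical symbol calculus therefore gives, uniformly in $\hbar$ and $t$,
\[
\langle i[\arctan(\hbar D),b]f,f\rangle=\hbar\langle b'J_\hbar f,J_\hbar f\rangle+O(\hbar^2)\|J_\hbar^{3/2}f\|^2 .
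\]
Apply this with $\hbar=1/k$ and with $\hbar=(\nu/k)^{1/3}$. In the second case $k\hbar=(\nu k^2)^{1/3}$ and $k\hbar J_\hbar^2+\nu D^2\ge k\hbar$, and the error $Ck\hbar^2\|f\|^2$ is absorbed for small $\nu$. Since $b'\ge c_0$, we get
\[
2\re\langle m_k(-ikb+\nu\Delta_k)f,f\rangle\le-C^{-1}\mathcal D_k(f)+Ck^{-1}\|J_{1/k}^{3/2}f\|^2 .
\]
The nonlocal part of $L_k$ contributes
\[
\langle ik(m_kb''\Delta_k^{-1}-\Delta_k^{-1}b''m_k)f,f\rangle .
\]
This is at most $Ck^{-1}\|J_{1/k}f\|^2$, because $\Delta_k^{-1}=-k^{-2}J_{1/k}^2$ and $J_{1/k}^{-1}b''J_{1/k}$ is uniformly bounded. Both errors are thus absorbed when $k\ge k_1$, for a large $k_1$.

For $k<k_1$, the symbols $m_k$ are of order $0$ uniformly in $\nu$. The principal symbols cancel in the last display, so that operator has order $-3$. Both errors are then bounded by
\[
C\|f\|_{H^{-3/2}}^2\le CR^{-1}\|J_{1/k}f\|^2+C\|\Pi_Rf\|^2 .
\]
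We take $R$ large, and then $c_1$ small, using $\nu^{1/3}\|f\|^2\le\mathcal D_k(f)$.
\end{proof}

For $T\le\tau_1/\nu$ define
\[
\|w\|_{Z_k}^2=\sup_{[0,T]}\|w\|^2+\int_0^T\mathcal D_k(w)\,dt,\qquad \|F\|_{Z_k^*}=\sup_{\|\varphi\|_{Z_k}\le1}\int_0^T|\langle F,\varphi\rangle|\,dt .
\]

\begin{lemma}\label{lem-Z}
If $\pa_tw=(L_k+c_1\nu^{1/3})w+F$ and $\nu$ is small, then $\|w\|_{Z_k}\lesssim\|w(0)\|+\|F\|_{Z_k^*}$.
\end{lemma}

\begin{proof}
Call the right side $B$. Differentiating $\langle m_kw,w\rangle$ and using Lemma \ref{lem-mult}, we find
\[
\|w\|_{Z_k}\lesssim B+\Gamma_k^{1/2}\|\Pi_Rw\|_{L^2_tL^2_y}.
\]
Let $w^\flat$ solve the same problem with $L_k-\Gamma_k\Pi_R$ in place of $L_k$. The added damping cancels the last term, so $\|w^\flat\|_{Z_k}\lesssim B$ and hence $\|\Pi_Rw^\flat\|_{L^2_tL^2_y}\lesssim B$. Moreover
\[
\Pi_R(w-w^\flat)(t)=\Gamma_k\int_0^te^{c_1\nu^{1/3}(t-s)}\Pi_RS_k(t,s)\Pi_Rw^\flat(s)\,ds .
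\]
By \eqref{eq-cut}, \eqref{eq-upper} and the choice of $\tau_1$, the kernel has norm at most $Ce^{-(t-s)/C}$. Young's inequality gives $\|\Pi_Rw\|_{L^2_tL^2_y}\lesssim B$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-initial}}
Let
\[
E_k=\|e^{c_1\nu^{1/3}t}\omega_k\|_{Z_{|k|}}\quad(k\ne0),\qquad E_0=\|u^1_0\|_{L^\infty_tH^1_y}+\nu^{1/2}\|\pa_y\omega_0\|_{L^2_tL^2_y}.
\]
We have $u_0^2=0$ and $\|u_0^1\|_{L^\infty}\lesssim E_0$. For $l\neq0$, the Cauchy--Schwarz inequality in the Fourier variable gives
\begin{equation}\label{eq-BS}
\|u_l^1\|_{L^\infty}\lesssim|l|^{-1/2}\|\omega_l\|,\qquad\|u_l^2\|_{L^\infty}\lesssim|l|^{-1/2}\|J_{1/|l|}\omega_l\| .
\end{equation}
Also $\nu^{1/2}|l|\,\|f\|^2\le\mathcal D_{|l|}(f)$.

Let $k=l+j\ne0$ and $\|\varphi\|_{Z_{|k|}}\le1$. In mixed norms we list time first. We have
\[
\int_0^T|\langle u_l^2\pa_y\omega_j,\varphi\rangle|\,dt\le\|u_l^2\|_{L^2L^\infty}\|\pa_y\omega_j\|_{L^2L^2}\lesssim\nu^{-1/2}\langle l\rangle^{-1/2}E_lE_j .
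\]
Using $|j|\le|j|^{1/2}(|k|^{1/2}+|l|^{1/2})$, we also have
\begin{align*}
\int_0^T|\langle ju_l^1\omega_j,\varphi\rangle|\,dt
&\le|j|^{\frac12}\|\omega_j\|_{L^2L^2}\Big(\|u^1_l\|_{L^\infty L^\infty}|k|^{\frac12}\|\varphi\|_{L^2L^2}+|l|^{\frac12}\|u_l^1\|_{L^2L^\infty}\Big)\\
&\lesssim\nu^{-1/2}\langle l\rangle^{-1/2}E_lE_j .
\end{align*}
Both bounds remain true with the weight $e^{c_1\nu^{1/3}t}$ in the integral, since one of $l,j$ is nonzero and can carry it.

The zero mode satisfies
\begin{equation}\label{eq-zero}
(\pa_t-\nu\pa_y^2)u_0^1=(u^2\omega)_0=\sum_{l\ne0}u_l^2\omega_{-l}.
\end{equation}
The energy estimates for the heat equation bound $E_0$ by a constant times
\[
\|u_0^1(0)\|_{H^1}+\|(u^2\omega)_0\|_{L^1L^2}+\nu^{-1/2}\|(u^2\omega)_0\|_{L^2L^2}.
\]
By \eqref{eq-BS}, the last two terms are $\lesssim\nu^{-1/2}\sum_l\langle l\rangle^{-1/2}E_lE_{-l}$. Together with Lemma \ref{lem-Z}, this gives, for every $k\in\mathbb Z$,
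\[
E_k\lesssim E_k|_{T=0}+\nu^{-1/2}\sum_{l+j=k}\langle l\rangle^{-1/2}E_lE_j .
\]
Let $p_k=\log(e+|k|)$ and $E=\|p_kE_k\|_{\ell^2}$. Separating the cases $|l|\le|j|$ and $|l|>|j|$, we see that
\[
p_{l+j}\langle l\rangle^{-1/2}\lesssim p_j\langle l\rangle^{-1/2}+p_l\langle j\rangle^{-1/2}.
\]
Also $\sum_l\langle l\rangle^{-1/2}E_l\lesssim E$. Young's inequality yields $E\le C\|u_{in}\|_X+C\nu^{-1/2}E^2$. For small $\varepsilon_0$, continuity in $T$ gives $E\le2C\|u_{in}\|_X$ up to $T=\tau_1/\nu$. \qed

\subsection{Proof of Theorem \ref{thm-stab}}
Write $\varepsilon=\|u_{in}\|_X$. We may assume $\bar\tau>\tau_1$. Since $\Lambda(\tau)/\tau\to-\beta$ as $\tau\to\infty$, there is $\delta>0$ with
\[
\lambda+3\delta\le0\ \text{ on }[0,\tau_1],\qquad \Lambda(\tau)+4\delta\tau\le\sigma\ \text{ for }\tau_1\le\tau\le\bar\tau .
\]
Choose $\tau_2\in(0,\tau_1]$ with $|\Lambda(\tau_2)|\le\delta\tau_1$, and put $t_2=\tau_2/\nu$. Then
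\begin{equation}\label{eq-budget}
\mathcal E_{3\delta}(t,t_2)\le e^{\sigma/\nu},\qquad t_2\le t\le\bar\tau/\nu .
\end{equation}

We first change the background flow. For $t\ge t_2/2$ let
\[
h(t)=e^{\nu(t-t_2/2)\pa_y^2}u_0^1(t_2/2),\qquad v=u-(h,0).
\]
Then $v$ solves \eqref{eq-u} with $b+h$ in place of $b$, and $v_{\neq}=u_{\neq}$. For $t\ge t_2$ the function $h(t)$ is entire, and Proposition \ref{prop-initial} gives $|h|\le C(\tau_2)\nu^{1/2}\le\delta_1$ in $|\im z|<2a$. By Proposition \ref{prop-upper}, the propagator $S$ of the nonzero modes around $b+h$ satisfies
\[
\|S(t,s)\|\le K\mathcal E_\delta(t,s),\qquad K=e^{C\nu^{-1/2}},\qquad t_2\le s\le t .
\]
Since $v_0(t_2/2)=0$, it follows from \eqref{eq-BS} and \eqref{eq-zero} that
\begin{equation}\label{eq-v0}
\|v_0(t)\|_{H^1}\lesssim\int_{t_2/2}^t\big(1+(\nu(t-s))^{-1/2}\big)\|\omega_{\neq}(s)\|^2ds .
\end{equation}
We have $\nu^{1/3}t_2=\tau_2\nu^{-2/3}\gg\nu^{-1/2}$. So Proposition \ref{prop-initial} implies $\|v(t_2)\|_{H^1}\le\frac12K^{-2}$ for small $\nu$.

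Suppose now that $\|v\|_{H^1}\le K^{-2}$ on $[t_2,T]$, where $T\le\bar\tau/\nu$. The nonlinear term in the equation for $\omega_{\neq}$ is $-\na\cdot N$, with
\[
N=(v_0\omega_{\neq}+u_{\neq}\curl v)_{\neq},\qquad\|N\|\lesssim K^{-2}\|\na\omega_{\neq}\| .
\]
Here we used $\|u_{\neq}\|_{L^\infty}+\|\omega_{\neq}\|\lesssim\|\na\omega_{\neq}\|$. Since $K^{-2}\ll\nu$, the $L^2$ energy estimate on an interval $[s,t]\subset[t_2,T]$ of length at most one gives
\[
\|\omega_{\neq}(t)\|^2+\nu\int_s^t\|\na\omega_{\neq}\|^2\lesssim\|\omega_{\neq}(s)\|^2 .
\]
The same estimate for the difference from the linear solution gives
\[
\|\omega_{\neq}(t)-S(t,s)\omega_{\neq}(s)\|\lesssim\nu^{-1/2}\|N\|_{L^2([s,t];L^2)}\lesssim\nu^{-1}K^{-2}\|\omega_{\neq}(s)\| .
\]
Let $x_n=\|\omega_{\neq}(t_2+n)\|/\mathcal E_\delta(t_2+n,t_2)$. Propagating each of these errors by $S$, we obtain
\[
x_n\le Kx_0+C\nu^{-1}K^{-1}\sum_{j<n}x_j .
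\]
Hence $x_n\le Kx_0e^{\delta n}$ for small $\nu$. By \eqref{eq-budget} and Proposition \ref{prop-initial}, for $t\in[t_2,T]$,
\begin{equation}\label{eq-late}
\|\omega_{\neq}(t)\|\le CKe^{\sigma/\nu}\varepsilon\,e^{-c_1\nu^{1/3}t_2-\delta(t-t_2)}\le e^{\sigma/\nu}\varepsilon\,e^{-c_1\nu^{1/3}t/2}.
\end{equation}
As $e^{\sigma/\nu}\varepsilon\le1$, \eqref{eq-v0} and \eqref{eq-late} give
\[
\|v(t)\|_{H^1}\le C\nu^{-1}e^{-c_1\tau_2\nu^{-2/3}/2}\,e^{\sigma/\nu}\varepsilon\le\tfrac12K^{-2}e^{\sigma/\nu}\varepsilon .
\]
This improves the assumed bound, so these estimates hold up to $\bar\tau/\nu$. Since $\|h\|_{H^1}\lesssim\varepsilon$, the theorem follows with $c_1/2$ in place of $c_1$. \qed

\section{From linear growth to nonlinear instability}\label{sec-inst}
Theorem \ref{thm-inst} rests on the next proposition, which uses neither monotonicity, analyticity nor any spectral information. By the linearized equation we mean \eqref{eq-u} with zero right side.

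\begin{proposition}\label{prop-principle}
Let $\nu>0$, and let $b$ be a shear flow \eqref{eq-heat} with $\|\pa_y^jb\|_{L^\infty}\le B_j$ for $j\ge1$. For each $g>0$ there are $m\in\mathbb N$ and $\kappa>0$, depending only on $g$ and the $B_j$, with the following property. Suppose that a solution $v$ of the linearized equation satisfies
\[
\|v(0)\|_{H^m}\le1,\qquad\|v_{\neq}(T)\|\ge Ae^{gT}
\]
for some $T>0$ and $A\ge1$. Then, for some $\varepsilon\in(0,1/A]$, the solution of \eqref{eq-u} with datum $\varepsilon v(0)$ satisfies $\sup_{t\le T}\|u_{\neq}(t)\|\ge\kappa$.
\end{proposition}

\subsection{Control of derivatives}
A shear flow stretches only at a linear rate, so high derivatives cannot grow exponentially faster than the energy. This observation is in the spirit of Bardos--Guo--Strauss \cite{BGS}.

\begin{lemma}\label{lem-high}
Let $w$ solve the linearized equation with a force $F$, and let $s\ge1$ be an integer. With $C$ depending only on $g$, $s$ and the $B_j$,
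\[
\|w(t)\|_{H^s}\le Ce^{gt/2}\|w(0)\|_{H^s}+C\int_0^te^{g(t-r)/2}\big(\|w_{\neq}(r)\|+\|F(r)\|_{H^s}\big)dr .
\]
\end{lemma}

\begin{proof}
The zero mode solves a heat equation with force $F_0^1$ and obeys the bound. For $\Omega=\curl w_{\neq}$ and $0<\eta<1$, let
\[
Y^2=\sum_{i+j=s-1}\eta^{2j}\|\pa_x^i\pa_y^j\Omega\|^2 .
\]
For fixed $\eta$, $Y$ is equivalent to $\|w_{\neq}\|_{H^s}$. The top order part of $[\pa_x^i\pa_y^j,b\pa_x]\Omega$ is $jb'\pa_x^{i+1}\pa_y^{j-1}\Omega$, and $\eta^j\|\pa_x^{i+1}\pa_y^{j-1}\Omega\|\le\eta Y$. The viscous term has a favorable sign. Thus
\[
\dot Y\le C\eta Y+C\|w_{\neq}\|_{H^{s-1}}+C\|F\|_{H^s}.
\]
Fix $\eta$ with $C\eta\le g/4$. By interpolation, $C\|w_{\neq}\|_{H^{s-1}}\le\frac g4Y+C'\|w_{\neq}\|$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop-principle}}
Choose $N\ge1$ with $(N+1)g\ge B_1+2$, and let $m=N+2$. Put $v^{[1]}=v$. For $2\le n\le N$, let $v^{[n]}$ solve the linearized equation with zero datum and force $-\sum_{i+j=n}v^{[i]}\cdot\na v^{[j]}$. Define
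\begin{equation}\label{eq-rho}
\rho=\max_{1\le n\le N}\ \max_{0\le t\le T}\ e^{-gt}\|v^{[n]}_{\neq}(t)\|^{1/n}\ \ge A\ge1,
\end{equation}
and let $(n_*,t_*)$ attain the maximum. We claim that
\begin{equation}\label{eq-vn}
\|v^{[n]}(t)\|_{H^{m+1-n}}\le C(\rho e^{gt})^n,\qquad 1\le n\le N,\quad 0\le t\le T,
\end{equation}
with $C$ independent of $T$ and $\rho$. Suppose this is known for smaller indices. As $H^{m+1-n}$ is an algebra, the force in the equation for $v^{[n]}$ is bounded in this space by $C(\rho e^{gt})^n$. By \eqref{eq-rho}, $\|v^{[n]}_{\neq}(t)\|\le(\rho e^{gt})^n$. Lemma \ref{lem-high} then gives \eqref{eq-vn}.

Let $\delta_*\le1$ be a small constant. For $0\le\delta\le\delta_*$ set
\[
\varepsilon=\frac{\delta}{\rho e^{gt_*}}\le\frac1A,\qquad u^{app}=\sum_{n=1}^N\varepsilon^nv^{[n]} .
\]
For $t\le t_*$, \eqref{eq-vn} gives $\|\na u^{app}\|_{L^\infty}\le C\delta_*\le1$. It also shows that $u^{app}$ solves \eqref{eq-u} up to an error of $L^2$ norm at most $C(\delta e^{-g(t_*-t)})^{N+1}$. The exact solution $u$ with datum $\varepsilon v(0)$ therefore satisfies
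\begin{equation}\label{eq-rem}
\frac d{dt}\|u-u^{app}\|\le(B_1+1)\|u-u^{app}\|+C(\delta e^{-g(t_*-t)})^{N+1}.
\end{equation}
By the choice of $N$, $\|(u-u^{app})(t_*)\|\le C\delta_*^{N+1}$.

Now $u^{app}_{\neq}(t_*)=\sum_{n=1}^N\delta^na_n$, where the $a_n\in L^2$ do not depend on $\delta$, and $\|a_{n_*}\|=1$. Its scalar product with $a_{n_*}$ is a polynomial in $\delta$ of degree at most $N$, in which $\delta^{n_*}$ has coefficient one. Rescale $[0,\delta_*]$ to $[0,1]$ and use the equivalence of norms on such polynomials. This gives some $\delta\in(0,\delta_*]$ with
\[
\|u^{app}_{\neq}(t_*)\|\ge C_N^{-1}\delta_*^{n_*}\ge C_N^{-1}\delta_*^N .
\]
We fix $\delta_*$ so small that $C\delta_*\le\frac12C_N^{-1}$. Then $\|u_{\neq}(t_*)\|\ge\kappa:=\frac12C_N^{-1}\delta_*^N$. \qed

\subsection{Proof of Theorem \ref{thm-inst}}
Let $v_{in}$ be the divergence-free $L^2$ field with vorticity $\re(e^{ikx}f(y))$, where $f$ comes from Proposition \ref{prop-lower}. For small $\nu$ the linearized solution satisfies
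\begin{equation}\label{eq-lin-low}
\|v_{\neq}(\tau/\nu)\|\ge C^{-1}e^{\Lambda(\tau)/\nu}.
\end{equation}
Suppose that (ED) holds. Fix $\nu$, take $u_{in}=\varepsilon v_{in}$ and let $\varepsilon\to0$. The energy estimate used in \eqref{eq-rem} shows that $u/\varepsilon\to v$ in $L^2$ at each time. Hence $\|v_{\neq}(\tau/\nu)\|\le Ce^{-c_1\tau\nu^{-2/3}}$. If $\Lambda(\tau)\ge0$, this contradicts \eqref{eq-lin-low} for small $\nu$.

If $0<\sigma<\Lambda(\tau)$, take $T=\tau/\nu$ and $g=(\Lambda(\tau)-\sigma)/(2\tau)$. By \eqref{eq-lin-low}, Proposition \ref{prop-principle} applies to $v/\|v_{in}\|_{H^m}$ with $A=C^{-1}e^{(\Lambda(\tau)+\sigma)/(2\nu)}$. The resulting amplitude is at most $C/A\le e^{-\sigma/\nu}$ for small $\nu$. \qed

\section{Quantitative estimate for the leading resonance}\label{sec-family}
It remains to compute $\lambda$ for $U=U_M$. In this section constants are absolute, and $o(1)$ denotes a quantity that tends to zero with $\gamma$, uniformly in all other parameters. Take $a=\gamma_0\gamma_1$ and $M\le1$. We have $a\le\gamma_1\ell_0\le\ell_1\le\ell_0$. So, for $|\im z|<2a$ and all $\tau\ge0$,
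\begin{equation}\label{eq-U}
|U'-1|\lesssim\gamma_0,\qquad |U''(z)|\lesssim\gamma_0^2\ell_0^{-3}|z|e^{-(\re z)^2/\ell_0^2}\lesssim\gamma_0/\ell_0 .
\end{equation}
Thus (A) holds with $c_0=\frac12$ and $\beta=a/2$.

\begin{proposition}\label{prop-family}
For small $\gamma$ there is $M_0=\pi^{-1/2}+o(1)$ such that the following holds for $0<M\le M_0$. Write $M=M_0(1-d\gamma_1\gamma_2)$ and $\tau=\frac14\gamma_0^2\gamma_1\gamma_2s$.
\begin{enumerate}
\item[(i)] If $d\ge2$ or $s\ge2$, then $\lambda<0$.
\item[(ii)] If $0\le d,s\le2$, there is exactly one resonance. It has $k=1$, is algebraically simple, and equals $i\lambda$, where
\begin{equation}\label{eq-lam}
\lambda=\frac{\gamma_0\gamma_1\gamma_2}{\sqrt\pi}\Big(\frac s{s+\gamma_1/\gamma_2}-s-d+o(1)\Big).
\end{equation}
In this range $\lambda$ is continuous in $(\tau,M)$, strictly increasing in $M$, and zero at $d=s=0$.
\item[(iii)] If $d>0$ and $\max_\tau\lambda>0$, then $\lambda$ has exactly two zeros in $\tau$.
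\end{enumerate}
\end{proposition}

\subsection{Reduction to a delta potential}
Put $z=y-ia$, $\theta=4\tau/\gamma_0^2$ and $\zeta=c/\gamma_0$. For $\im c>-\frac34a$ define
\[
q_c(y)=-\frac{U''(z)}{U(z)-c}.
\]
By \eqref{eq-U}, $\im(c-U(z))>0$. A number $c$ with $\im c>-a/2$ is a resonance of wave number $k$ exactly when $-\pa_y^2+k^2-q_c$ has a nontrivial kernel in $H^1$. We compare $q_c$ with the Dirac mass $\dirac$ at $y=0$.

\begin{lemma}\label{lem-delta}
Let $G(\xi)$ be $e^{-\xi^2}$ or $2\xi e^{-\xi^2}$, and let $n(z)$ be $1$ or $z/U(z)$. For $j=0,1$ set
\[
Q_j(y)=\frac{n(z)G(z/\ell_j)}{U(z)-c},\qquad I_j=\int_\R Q_j\,dy .
\]
Then $|I_j|\lesssim1$ and $\|Q_j-I_j\dirac\|_{H^{-1}}\lesssim\ell_j^{1/2}$. Along any sequence of parameters with $\gamma\to0$ and $c/\ell_0\to w$, we have
\[
I_0\to\int_\R\frac{G(\xi)}{\xi-w-i0}\,d\xi .
\]
Here $\im w\ge0$ or $w=\infty$, and the limit is zero if $w=\infty$.
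\end{lemma}

\begin{proof}
Write $\ell=\ell_j$ and $y=\ell\xi$. With the principal branch of the logarithm, set
\[
H(\xi)=\frac{n(z)G(z/\ell)}{U'(z)},\qquad L(\xi)=\log\frac{c-U(z)}{\ell+|c|}.
\]
By \eqref{eq-U} and the identity $U(z)/z=\int_0^1U'(tz)\,dt$, we have $|n-1|+\ell|n'|\lesssim\gamma_0$. Hence $|H|+|\pa_\xi H|\lesssim e^{-|\xi|}$.

We have $|U(z)|\le2\ell(1+|\xi|)$. Also $|c-U(z)|\ge\frac\ell2|\xi-\xi_c|$, where $\xi_c$ is the zero of $\re(c-U(z))$. Use the first inequality for the upper bound on $|c-U|$, and for the lower bound when $|c|\ge4\ell(1+|\xi|)$. Use the second for the lower bound otherwise. This gives
\begin{equation}\label{eq-log}
|L(\xi)|\le C+\log(1+|\xi|)+\log^+\frac1{|\xi-\xi_c|}.
\end{equation}
For $\varphi\in H^1$, or $\varphi$ constant, integration by parts gives
\[
\int Q_j\varphi\,dy=-\int L\,\big(\varphi(\ell\xi)\pa_\xi H+\ell\varphi'(\ell\xi)H\big)\,d\xi .
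\]
Taking $\varphi=1$ bounds $I_j$. The $H^{-1}$ bound follows from \eqref{eq-log}, since
\[
|\varphi(\ell\xi)-\varphi(0)|\le|\ell\xi|^{1/2}\|\varphi'\|,\qquad\|\ell\varphi'(\ell\,\cdot)\|=\ell^{1/2}\|\varphi'\| .
\]

For the limit, take $j=0$. Then $a/\ell_0\to0$, so $U(z)/\ell_0\to\xi$ and $\pa_\xi H\to G'$ pointwise. If $w$ is finite, $L\to\log(w-\xi+i0)-\log(1+|w|)$ almost everywhere. If $w=\infty$, then $L(\xi)-L(0)\to0$ and $L(0)$ stays bounded. By \eqref{eq-log} the integrands in $I_0=-\int L\,\pa_\xi H$ are uniformly integrable, with uniformly small tails. We pass to the limit, using $\int\pa_\xi H=0$.
\end{proof}

With $G=2\xi e^{-\xi^2}$ and $n=1$, we have
\[
q_c=\frac M{1+\theta}Q_0-M\gamma_1\gamma_2\frac{a^2}{\ell_1^2}Q_1 .
\]
The second term is $O(\gamma_1\gamma_2)$ in $H^{-1}$, and $\ell_0^{1/2}/(1+\theta)\le\gamma_0^{1/2}$. Consider a sequence along which $\gamma\to0$ and $M$, $\theta$, $c/\ell_0$ tend to $M_\infty$, $\theta_\infty\in[0,\infty]$, $w$. Lemma \ref{lem-delta} gives
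\begin{equation}\label{eq-qlim}
q_c\to2\mu\dirac\ \text{ in }H^{-1},\qquad \mu=\frac{\sqrt\pi M_\infty}{1+\theta_\infty}\Theta(w),
\end{equation}
where $\Theta(\infty)=0$ and
\[
\Theta(w)=\frac1{\sqrt\pi}\int_\R\frac{\xi e^{-\xi^2}}{\xi-w-i0}\,d\xi=\frac12\int_0^\infty te^{-t^2/4+itw}\,dt .
\]
The last formula shows that $\Theta(0)=1$ and that $|\Theta(w)|<1$ for $w\neq0$ with $\im w\ge0$.

Multiplication is continuous from $H^{-1}\times H^1$ to $H^{-1}$. The operator $-\pa_y^2+k^2-2\mu\dirac:H^1\to H^{-1}$ is invertible unless $\mu=k$. For $\mu=k=1$ it has the simple eigenvalue zero, with eigenfunction $e^{-|y|}$. By analytic perturbation theory, each $q$ near $2\dirac$ in $H^{-1}$ determines a small number $\mathcal F(q)$ and a function $\psi_q$ near $e^{-|y|}$ in $H^1$. Both are holomorphic in $q$, and
\begin{equation}\label{eq-F}
(-\pa_y^2+1-q)\psi_q=-\mathcal F(q)\psi_q,\qquad\int\psi_q^2=1,\qquad d\mathcal F(q)\dot q=\int\dot q\,\psi_q^2 .
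\end{equation}
The kernel of $-\pa_y^2+1-q$ is nontrivial exactly when $\mathcal F(q)=0$, and it is then spanned by $\psi_q$. Also $\mathcal F(2\mu\dirac)=\mu^2-1$. Where it is defined, we set
\[
\Phi(\theta,M,\zeta)=\mathcal F(q_c),\qquad\Phi_0(\theta,M)=\Phi(\theta,M,0).
\]
Since $U$ is odd and real, $q_{-\bar c}(y)=\overline{q_c(-y)}$. Thus $\Phi(\theta,M,-\bar\zeta)=\overline{\Phi(\theta,M,\zeta)}$, and $\Phi_0$ is real.

\subsection{Proof of Proposition \ref{prop-family}}
By \eqref{eq-qlim}, $\Phi_0(0,M)=\pi M^2-1+o(1)$ for $M$ near $\pi^{-1/2}$. So there is $M_0=\pi^{-1/2}+o(1)$ with $\Phi_0(0,M_0)=0$. From now on $M\le M_0$.

\medskip\noindent\emph{Step 1: localization.}
The potentials $q_c$ are bounded in $H^{-1}$, so
\[
\Big|\int q_c|\psi|^2\Big|\lesssim\|\psi\|_{L^\infty}\|\psi\|_{H^1}\lesssim k^{-1/2}\|\na_k\psi\|^2 .
\]
Hence only bounded $k$ can have resonances. Take a sequence of resonances with $\gamma\to0$, and pass to a subsequence along which $k$ is constant and \eqref{eq-qlim} holds. Then $\mu=k$. Since $M_\infty\le\pi^{-1/2}$, this forces $k=1$, $w=0$, $\theta_\infty=0$ and $M_\infty=\pi^{-1/2}$. Consequently there is $r=o(1)$, with $r\ge\gamma$, such that all resonances have $k=1$ and lie in
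\[
\mathcal B=\{0\le\theta\le r,\ \ 0\le M_0-M\le r,\ \ |\zeta|\le r,\ \ \im\zeta>-\tfrac34\gamma_1\}.
\]
On $\mathcal B$, \eqref{eq-qlim} gives $q_c=2\dirac+o(1)$ in $H^{-1}$, and so $\psi_{q_c}^2=e^{-2|y|}+o(1)$ in $H^1$.

\medskip\noindent\emph{Step 2: dependence on $\zeta$ and $M$.}
With $G=e^{-\xi^2}$ and $n=z/U$, Lemma \ref{lem-delta} gives, on $\mathcal B$,
\[
\frac{q_c-q_0}\zeta=\frac{\gamma_0q_0}{U-c}=2M\Big(\frac{\gamma_0^3}{\ell_0^3}Q_0-\gamma_2\frac{a^3}{\ell_1^3}Q_1\Big)=2i\sqrt\pi\,\dirac+o(1)\quad\text{in }H^{-1}.
\]
Integrating $d\mathcal F$ along the segment from $q_0$ to $q_c$, we get
\begin{equation}\label{eq-Phi}
\Phi(\theta,M,\zeta)=\Phi_0(\theta,M)+(2i\sqrt\pi+o(1))\zeta .
\end{equation}
For $|\zeta|<\frac34\gamma_1$ we have $|U(z)-c|\ge|z|/5$. By \eqref{eq-U}, $\|q_c\|_{L^1}\lesssim1$ there, and
\[
\pa_Mq_c=\frac{q_c}M\Big(1-\frac{U-z}{U-c}\Big)=\frac{q_c}M+O_{L^1}(\gamma_0).
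\]
Combining this with \eqref{eq-F}, and applying the Cauchy estimate to \eqref{eq-Phi}, we obtain
\begin{equation}\label{eq-dPhi}
\pa_M\Phi=2\sqrt\pi+o(1),\qquad\pa_\zeta\Phi=2i\sqrt\pi+o(1)\qquad\text{for }|\zeta|\le\tfrac23\gamma_1 .
\end{equation}

\medskip\noindent\emph{Step 3: dependence on $\theta$.}
Write $q_0=n(p_0-p_1)$, where $n=z/U$ and
\[
p_j=\frac{A_j}{\sqrt\pi\,\ell_j}e^{-z^2/\ell_j^2},\qquad A_0=\frac{2\sqrt\pi M}{1+\theta},\qquad A_1=\frac{2\sqrt\pi M\gamma_2\gamma_1^3}{\gamma_1^2+\theta}.
\]
For $i=1,2$, we have $\pa_\theta^ip_j=(\pa_\theta^iA_j)\,\ell_j^{-1}P_i(z/\ell_j)e^{-z^2/\ell_j^2}$, where $P_i$ is a fixed polynomial with $\int P_i(\xi)e^{-\xi^2}d\xi=1$. The factor after $\pa_\theta^iA_j$ has integral one, is bounded in $L^1$, and concentrates at $y=0$. By the heat equation, $\pa_\theta n=\frac14\gamma_0^2nq_0$. Moreover $|n-1|+\gamma_0^2|q_0|\lesssim\gamma_0$. Thus \eqref{eq-F} gives
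\begin{equation}\label{eq-dtheta}
\pa_\theta\Phi_0=(2+o(1))Y-(2+o(1)),\qquad Y=\frac{\gamma_2\gamma_1^3}{(\gamma_1^2+\theta)^2}.
\end{equation}
At a critical point of $\Phi_0(\cdot,M)$ we have $Y=1+o(1)$. There $\pa_\theta p_j$ and $\pa_\theta q_0$ are bounded in $L^1$, and a second differentiation gives
\[
\pa_\theta^2\Phi_0=-\frac{4+o(1)}{\gamma_1^2+\theta}+O(1)<0 .
\]
So $\Phi_0(\cdot,M)$ has at most one critical point in $[0,r]$, and at most two zeros. Integrating \eqref{eq-dPhi} and \eqref{eq-dtheta} from $(0,M_0)$, with $\theta=\gamma_1\gamma_2s$, we find
\begin{equation}\label{eq-Phi0}
\frac{\Phi_0}{2\gamma_1\gamma_2}=(1+o(1))\frac s{s+\gamma_1/\gamma_2}-(1+o(1))s-(1+o(1))d .
\end{equation}
In particular $\Phi_0\le3\gamma_1\gamma_2$ on $\mathcal B$.

\medskip\noindent\emph{Step 4: the resonance.}
By \eqref{eq-Phi}, any resonance satisfies
\begin{equation}\label{eq-zeta}
\zeta=(1+o(1))\frac{i\Phi_0}{2\sqrt\pi}.
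\end{equation}
Since $\im\zeta>-\gamma_1/2$ and $\Phi_0\le3\gamma_1\gamma_2$, it lies in the disc $|\zeta|\le\frac23\gamma_1$. By \eqref{eq-dPhi}, $\Phi$ is injective in $\zeta$ on this disc. So there is at most one resonance, and it is imaginary by symmetry.

With $\psi=\psi_{q_c}$, the eigenspace of $\widetilde{\mathcal R}_1$ is spanned by $\tilde U''\psi/(\tilde U-c)$. The transposed operator $\tilde U-\Delta_1^{-1}\tilde U''$ has the eigenvector $\psi/(\tilde U-c)$. The product of these two functions has integral
\[
\int\frac{\tilde U''\psi^2}{(\tilde U-c)^2}\,dy=-\gamma_0^{-1}\pa_\zeta\Phi\neq0 .
\]
This excludes a Jordan chain, so the resonance is algebraically simple.

If $d\ge2$ or $s\ge2$, then either there is no resonance, or $\Phi_0<0$ by \eqref{eq-Phi0}. In view of \eqref{eq-zeta}, this proves (i).

The range $0\le d,s\le2$ lies within that of $\mathcal B$, because $\gamma_1\gamma_2\le\gamma^3$. There $|\Phi_0|\lesssim\gamma_1\gamma_2$. By \eqref{eq-Phi} and Rouch\'e's theorem, $\Phi$ has a zero with $|\zeta|<\gamma_1/4$, which is a resonance. Now \eqref{eq-lam} follows from \eqref{eq-Phi0} and \eqref{eq-zeta}. The implicit function theorem and \eqref{eq-dPhi} give continuity and $\pa_M\lambda=(1+o(1))\gamma_0>0$. This proves (ii).

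Finally, $\lambda$ has the sign of $\Phi_0$ in this range. If $d>0$, it is negative at $s=0$ and for $s\ge2$. Step 3 then gives (iii). \qed

\subsection{Proof of Theorem \ref{thm-family}}
Let $\bar\tau=\frac12\gamma_0^2\gamma_1\gamma_2$, which corresponds to $s=2$. For $0\le d\le2$, condition (G) holds on $[0,\bar\tau]$ with $k=n=1$. Integrating \eqref{eq-lam} gives
\begin{equation}\label{eq-Lam}
\Lambda=\frac{\gamma_0^3\gamma_1^2\gamma_2^2}{4\sqrt\pi}\Big((1-d)s-\frac{s^2}2+o(1)\Big),\qquad0\le s\le2 .
\end{equation}
Consider the two functions of $M$
\[
\max_{[0,\bar\tau]}\lambda(\tau)\qquad\text{and}\qquad\max_{[0,\bar\tau]}\frac{\Lambda(\tau)}\tau,
\]
where the quotient means $\lambda(0)$ at $\tau=0$. For $0\le d\le2$ both are continuous and strictly increasing in $M$. Both are negative at $d=2$ and positive at $d=0$. Let $M_s$ and $M_c$ be their respective zeros.

At $M=M_s$ we have $\lambda\le0$ and $\lambda(0)<0$, so the second function is negative. Hence $M_s<M_c<M_0$. By \eqref{eq-lam} and \eqref{eq-Lam}, both zeros have $d=1+o(1)$. Part (a) now follows from Proposition \ref{prop-family} and Lemma \ref{lem-res}.

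If $M<M_c$, then $\lambda(0)<0$ and $\Lambda<0$ on $(0,\infty)$, so Theorem \ref{thm-stab} gives (ED). If $M_c\le M<M_0$, then $\Lambda(\tau)\ge0$ for some $\tau\in(0,\bar\tau]$, and (ED) fails by Theorem \ref{thm-inst}. This is (b).

Let $M_c<M<M_0$. The function $\Lambda$ decreases on $[0,\tau_-]$, increases strictly on $[\tau_-,\tau_+]$, and decreases afterwards. Set $\Lambda_*=\Lambda(\tau_+)>0$. For $0\le\sigma<\Lambda_*$, define $\tau_\sigma\in(\tau_-,\tau_+)$ by $\Lambda(\tau_\sigma)=\sigma$. If $\tau>\tau_\sigma$, apply Theorem \ref{thm-inst} at $\min(\tau,\tau_+)$ with an exponent slightly larger than $\sigma$, and decrease $\kappa$ if necessary. This gives the first statement in (c). The second is Theorem \ref{thm-stab}. The formula in Remark \ref{rmk-size} comes from \eqref{eq-Lam}.

For (d), recall from \cite[Proposition 2.3 and Theorem 1.1]{LZ2} that $M$ is chosen there with two properties. The lowest eigenvalue of $-\pa_y^2+U''/U$ at $\tau=0$ exceeds $-1$, and the profile at $\tau=\gamma_0^2\gamma_1^2$ is spectrally unstable. The potential $U''/U$ is negative and decreases with $M$. By Proposition \ref{prop-family}(ii) and Lemma \ref{lem-res}, $-1$ is an eigenvalue when $M=M_0$. So the first property forces $M<M_0$. The second says that $\lambda>0$ at $s=4\gamma_1/\gamma_2$. By Proposition \ref{prop-family}, $d\le\frac45+o(1)$, and therefore $M>M_c$. \qed

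\appendix
\section{Resonances of the Rayleigh operator}
We collect the standard facts on resonances used above. Compare \cite[Theorems 1 and 2]{JW} for a channel.

\begin{lemma}\label{lem-res}
Assume {\rm(A)}, and let $k\ge1$ and $\beta'<\beta$. The resonances with $\im c\ge-\beta'$ are finite in number, have finite multiplicity, and are bounded locally uniformly in $\tau$. Resonances depend continuously on $\tau$. The function $\lambda$ is continuous and tends to $-\beta$ as $\tau\to\infty$. A number $c$ with $\im c\ge0$ is a resonance if and only if it is an eigenvalue of $\mathcal R_k(\tau)$.
\end{lemma}

\begin{proof}
We have
\[
\widetilde{\mathcal R}_k-c=(\tilde U-c)\Big(1-\frac{\tilde U''}{\tilde U-c}\Delta_k^{-1}\Big).
\]
The operator subtracted from $1$ is compact, holomorphic in $\im c>-\beta$ and norm continuous in $\tau$. Its norm tends to zero as $|c|\to\infty$ in $\im c\ge-\beta'$, locally uniformly in $\tau$. The analytic Fredholm theorem and the perturbation theory of isolated eigenvalues give the assertions on resonances. Pairing the eigenvalue equation with the eigenfunction gives
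\[
k\im c\le-k\beta+\|\tilde U''(\tau)\|_{L^\infty}/k .
\]
So only finitely many $k$ matter in \eqref{eq-lambda}, and the assertions on $\lambda$ follow from \eqref{eq-basic}.

Resonances and eigenvalues correspond to $H^2$ solutions of
\[
\psi''=\Big(k^2+\frac{U''}{U-c}\Big)\psi
\]
on the lines $\im z=-a$ and $\im z=0$ respectively. Let $\im c\ge0$. Between these lines, $U-c$ can vanish only at the real point $y_c=U^{-1}(c)$, and only if $c$ is real. Away from that point the coefficient is bounded and holomorphic. Gronwall's inequality on vertical segments shows that square integrability of $(\psi,\psi')$ near $\pm\infty$ passes from either line to the other. This settles the case $\im c>0$.

Let $c$ be a real eigenvalue. Since $\psi''\in L^2$, we have $U''(y_c)\psi(y_c)=0$. If $\psi(y_c)=0$, integration by parts on each side of $y_c$ gives
\[
\int\Big|\psi'-\frac{U'\psi}{U-c}\Big|^2+k^2|\psi|^2\,dy=0,
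\]
which is impossible. So $U''(y_c)=0$, the equation is regular at $y_c$, and $c$ is a resonance.

Conversely, let $c$ be a real resonance, and continue $\psi$ up to $\R\setminus\{y_c\}$. By the Frobenius method, $\psi$ is continuous at $y_c$, and so is
\[
\psi'-\frac{U''(y_c)}{U'(y_c)}\psi(y_c)\log(z-y_c).
\]
The function $\im(\bar\psi\psi')$ is constant on each real half-line, and hence zero. Its jump at $y_c$ is $\pi U''(y_c)|\psi(y_c)|^2/U'(y_c)$. Thus the logarithmic term is absent, $\psi$ is holomorphic at $y_c$, and $c$ is an eigenvalue.
\end{proof}

\end{document}
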